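\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\dimH{\dim_{\rm H}}

\begin{document}
\title{Uniform recurrence for the $\beta$-transformation at an arbitrary rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the $\beta$-transformation, and let $U(\psi)$ be the set of points $x$ such that, for every large $N$, some $1\le n\le N$ satisfies $|T^nx-x|<\psi(N)$. Zheng and Wu found the Hausdorff dimension of this set for exponential $\psi$. We determine its Lebesgue measure and its Hausdorff dimension for every $\beta>1$ and every $\psi$. For polynomial, stretched exponential and exponential $\psi$ we find the threshold at which its Hausdorff measure jumps from zero to infinity in a natural scale of gauges. We also show that $U(c\beta^{-N})$ is countable exactly when $c\le 1-1/\beta$.
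\end{abstract}

\section{Introduction}

Consider a map of a separable metric space that preserves a finite Borel measure. By Poincar\'e's theorem almost every orbit comes back arbitrarily close to its starting point, and Boshernitzan \cite{B} bounded the speed of these returns. Such results are asymptotic: they ask for a good return at infinitely many times. Dirichlet's theorem suggests a uniform version, in which a good return must occur before every large time $N$. Uniform approximation of a given point by orbits of $b$-ary and $\beta$-expansions was studied by Bugeaud and Liao \cite{BL}.

This paper concerns uniform recurrence for $Tx=\beta x\bmod 1$ on $[0,1)$, where $\beta>1$. The asymptotic problem for this map was treated by Tan and Wang \cite{TW}.

\begin{definition}
Put $d_N(x)=\min_{1\le n\le N}|T^nx-x|$. For $\psi:\mathbb N\to(0,\infty)$, let
$$U(\psi)=\{x\in[0,1): d_N(x)<\psi(N)\text{ for all large }N\}.$$
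\end{definition}

If $\inf\psi>0$, this set contains every recurrent point. If $\inf\psi=0$, it is unchanged when $\psi(N)$ is replaced by $\min_{M\le N}\psi(M)$, because $d_N$ is non-increasing. So we lose nothing by assuming throughout that $\psi$ is non-increasing and tends to $0$. We write $\phi=-\log_\beta\psi$.

The main theorem of Zheng and Wu \cite{ZW} concerns the exponent $\hat r(x)=\liminf_N(-\log_\beta d_N(x))/N$. It states that $\hat r=0$ almost everywhere, that $\{\hat r\ge\tau\}$ and $\{\hat r=\tau\}$ have Hausdorff dimension $\left(\frac{1-\tau}{1+\tau}\right)^2$ for $0\le\tau\le1$, and that $\{\hat r\ge\tau\}$ is countable for $\tau>1$. A counterpart for toral automorphisms is in \cite{LPR}. Our main result sharpens all three statements. In it, $h$ is the density of the Parry measure.

\begin{theorem}\label{t1}
Let $\beta>1$, and let $\psi$ be non-increasing with limit $0$.

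(1) We have
$$\dimH U(\psi)=\max\left\{0,\ \sup_{(N_k)}\ \liminf_{k\to\infty}\frac{N_k-\phi(N_1)-\dots-\phi(N_k)}{N_k+\phi(N_{k+1})}\right\},$$
where the supremum is over all strictly increasing sequences of positive integers.

(2) If $N\psi(N)\not\to\infty$, then $U(\psi)$ is Lebesgue null. If $N\psi(N)\to\infty$, then up to a null set
$$U(\psi)=\Big\{x\in[0,1):\ \sum_{N=1}^\infty\psi(N)\,e^{-2h(x)N\psi(N)}<\infty\Big\}.$$

(3) If $\beta^N\psi(N)\le1-1/\beta$ for all large $N$, then $U(\psi)$ is the set of periodic points. If $\liminf\beta^N\psi(N)>1-1/\beta$, or if $\limsup\beta^N\psi(N)=\infty$, then $U(\psi)$ has the cardinality of the continuum.
\end{theorem}

For the related problem of orbits approaching $0$, Wu and Zheng \cite{WZ} bounded the dimension in terms of the lower and upper limits of $\phi(N)/N$. These two numbers do not determine $\dimH U(\psi)$; see Remark \ref{ex}.

The closest result to (2) is due to Holland and Todd \cite{HT}, who obtain full measure when $\psi(N)>c\log\log N/N$ with $2c\inf h>1$. See \cite{KKP} for earlier sufficient conditions and \cite{Z} for the record statistics of return distances. The series in (2) is the Robbins--Siegmund series, which Klass \cite{K} showed to be decisive for independent variables. For orbits approaching a fixed typical target, this criterion was proved in \cite{HKKP} under regularity assumptions on the rate.

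Bugeaud \cite{Bu} observed that characteristic Sturmian words give uncountably many points with $\hat r=1$. Such words supply the examples for (3) as well; our contribution there is the exact constant.

The method behind (1) also gives Hausdorff measures $\H^f$. Logarithms without a base are natural.

\begin{theorem}\label{t2}
Let $\beta>1$. In each of the following cases, $\H^f(U(\psi))=\infty$ if $c$ satisfies the stated inequality, and $\H^f(U(\psi))=0$ otherwise.

(1) $\psi(N)=N^{-\gamma}$ with $\gamma>1$, and $f(t)=t(\log\frac1t)^c$: \quad $c\ge(\sqrt\gamma+\sqrt{\gamma-1})^2$.

(2) $\psi(N)=\beta^{-N^\alpha}$ with $0<\alpha<1$, and $f(t)=t\,\beta^{c(\log_\beta(1/t))^\alpha}$: \quad $c\ge4$.

(3) $\psi(N)=\beta^{-\tau N}$ with $0<\tau<1$, and $f(t)=t^{\,s+c/(\log\log(1/t))^2}$, where $s=\left(\frac{1-\tau}{1+\tau}\right)^2$:
$$c\le c_*:=\frac{s(1-s)}4\,\log^2\frac2{1-\tau}.$$
\end{theorem}

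Case (3) contains the dimension formula of \cite{ZW}. Applying it with $c=0$, and applying Theorem \ref{t1}(2) to $\psi(N)=c\log\log N/N$, we obtain the following.

\begin{corollary}
For $0<\tau<1$, the set $\{\hat r=\tau\}$ has infinite Hausdorff measure in its dimension. For almost every $x$,
$$\limsup_{N\to\infty}\frac{N\,d_N(x)}{\log\log N}=\frac1{2h(x)}.$$
In particular, if $\beta$ is not an integer, the Lebesgue measure of $U(\psi)$ can lie strictly between $0$ and $1$.
\end{corollary}

Two questions are not settled here. Propositions \ref{up} and \ref{low} apply to all $\psi$ and to general gauges, but they differ by lower order terms, so they do not decide $\H^f(U(\psi))$ for every pair $(\psi,f)$. Also, Theorem \ref{t1}(3) does not cover bounded sequences $\beta^N\psi(N)$ that oscillate about $1-1/\beta$ or approach it from above.

Section 2 collects the tools we need. Theorem \ref{t2} is proved in Section 3, and Theorem \ref{t1} in Section 4.

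\section{$\beta$-transformation}

The letter $C$ denotes positive constants depending only on $\beta$, and $\L$ is Lebesgue measure. The digits of $x$ are $\varepsilon_n(x)=\lfloor\beta T^{n-1}x\rfloor$. A word is \emph{admissible} if it begins the digit sequence of some $x\in[0,1)$, and $\Sigma^n$ is the set of admissible words of length $n$. For any word $w=w_1\cdots w_n$ put $[w]=\sum_iw_i\beta^{n-i}$.

For $w\in\Sigma^n$, the \emph{cylinder} $I(w)$ of order $n$ is the set of points whose digits begin with $w$. It is a half-open interval, which $T^nx=\beta^nx-[w]$ maps onto $[0,\beta^n|I(w)|)$. The word and its cylinder are \emph{full} if $|I(w)|=\beta^{-n}$. The word $0^n$ is full, and a concatenation of full words is full; see \cite{FW}.

\begin{theorem}[R\'enyi \cite{R}; Bugeaud and Wang \cite{BW}]\label{cyl}
We have $\beta^n\le\sharp\Sigma^n\le\beta^{n+1}/(\beta-1)$. Any $n+1$ consecutive cylinders of order $n$ include a full one.
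\end{theorem}

The invariant probability density $h(x)$ is proportional to $\sum_{n\ge0:\,x<T^n1}\beta^{-n}$, where $T1=\beta-\lfloor\beta\rfloor$ \cite{P}. It is non-increasing and bounded away from $0$ and $\infty$, and it is constant only for integer $\beta$. The transfer operator $Pg(y)=\beta^{-1}\sum_{Tx=y}g(x)$ has a spectral gap on functions of bounded variation \cite{HK,Ry}. Thus there is $0<\vartheta<1$ such that, for every interval $J\subset[0,1)$,
\begin{equation}\label{mix}
\big\|P^n1_J-|J|\,h\big\|_{L^\infty}\le C\vartheta^n .
\end{equation}

\begin{lemma}\label{basic}
(1) There are at least $c_0\beta^n$ full words of length $n\ge0$, where $c_0=c_0(\beta)>0$.

(2) Let $w\in\Sigma^n$ and $n,\ell\ge1$. The points $x\in I(w)$ with $|T^nx-x|<\beta^{1-\ell}$ lie in at most $C\ell$ cylinders of order $n+\ell$.

(3) Let $w$ be full of length $n\ge1$, and let $\beta^L\ge L+1$. There is a full word $v_L(w)$ of length $L$ such that $|T^nx-x|\le(L+1)\beta^{-L}$ on $I(wv_L(w))$.
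\end{lemma}

\begin{proof}
Near $1$, the function $P^n1$ equals $\beta^{-n}$ times the number of full words of length $n$. This number is positive, so (1) follows from \eqref{mix}.

Put $\pi(w)=[w]/(\beta^n-1)$. On $I(w)$ we have
\begin{equation}\label{fix}
T^nx-x=(\beta^n-1)(x-\pi(w))=(1-\beta^{-n})(T^nx-\pi(w)).
\end{equation}
In (2), therefore, $T^nx$ lies in an interval of length $C\beta^{-\ell}$ determined by $w$. It meets boundedly many full cylinders of order $\ell$, hence at most $C\ell$ cylinders of that order. In (3) we have $\pi(w)\in[0,1]$. Take $L+1$ consecutive cylinders of order $L$ whose union has $\pi(w)$ in its closure, and choose a full one among them.
\end{proof}

Our last tool is probabilistic. Call a positive non-increasing sequence $p_N\to0$ \emph{large} if $Np_N\to\infty$ and $\sum p_Ne^{-Np_N}<\infty$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$, and put $m_N=\min_{n\le N}\xi_n$.

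\begin{theorem}[Klass \cite{K}]\label{klass}
For a positive non-increasing sequence $p_N\to0$, the event that $m_N<p_N$ for all large $N$ has probability $1$ if $(p_N)$ is large, and $0$ otherwise.
\end{theorem}

The probability is $0$ or $1$ by the Hewitt--Savage law. The case $Np_N\to\infty$ is Klass's criterion. In the other case $\limsup\mathbb P(m_N\ge p_N)>0$, so the probability is $0$.

\section{Proof of Theorem \ref{t2}}

We write gauge functions as $f(\beta^{-m})=\beta^{-m+D(m)}$. We assume that $D(m)$ and $m-D(m)$ are non-decreasing and that $\limsup D(m)/m<1$. Only large $m$ matter.

As in \cite{BL,ZW}, we describe a point by its record returns. Let $x$ be non-periodic with $d_N(x)\to0$, and put $\ell(n)=\lceil-\log_\beta|T^nx-x|\rceil\ge1$. Call $n$ a \emph{record} if $\ell(n)>\ell(n')$ for all $1\le n'<n$. For a record $n$, the real interval $(n,n+\ell(n)]$ is a \emph{block} of $x$. Blocks may overlap, and the first lemma shows that this costs little.

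\begin{lemma}\label{count}
Let $w\in\Sigma^a$ and $a,L\ge1$. The points $x\in I(w)$ for which $(a,a+L]$ is covered by blocks with left endpoints at least $a$ lie in at most $C\beta^{L^{2/3}}$ cylinders of order $a+L$.
\end{lemma}

\begin{proof}
Intersect these blocks with $(a,a+L]$ and choose a minimal subcover $(n_1,n_1'],\dots,(n_r,n_r']$, ordered from left to right. Then $n_1=a$ and $n_{i+1}\le n_i'$. No point lies in three of these intervals. The first $r-1$ are whole blocks, so they have distinct lengths. Hence $r(r-1)/2\le2L$, and $r\le2\sqrt L+1$.

For each $r$ there are at most $L^{2r}$ such families. For a fixed family, Lemma \ref{basic}(2) shows that the first $n_i$ digits leave at most $CL$ possibilities for the first $n_i'$ digits. The total is therefore $\exp(O(\sqrt L\log2L))$.
\end{proof}

The thresholds come from the next lemma, a discrete form of Kneser's oscillation criterion. The constant $4$ in the case $A=B=1$ is familiar from doubling strategies in online bidding \cite{CK}.

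\begin{lemma}\label{rec}
Let $A,B>0$, $\rho=1+\sqrt{B/A}$ and $K=(\sqrt A+\sqrt B)^2=A\rho^2$. For a positive sequence $(x_k)$ put
$$u_k=x_1+\dots+x_k,\qquad Q_k=Kx_k-Ax_{k+1}-Bu_k.$$

(1) If $Q_k\ge0$ for all large $k$, then $u_{k+1}/u_k\to\rho$ and $\liminf k^2Q_k/u_k\le A\rho/4$. In particular, if $Ax_{k+1}+Bu_k\le cx_k$ for all large $k$, then $c\ge K$.

(2) If $u_k=\rho^k\sqrt{k\log k}$ for large $k$, then $\displaystyle Q_k=\frac{A\rho u_k}{4k^2}\Big(1+\frac1{\log^2k}+O(k^{-2})\Big)$.
\end{lemma}

\begin{proof}
We have $Q_k=A(2\rho u_k-u_{k+1}-\rho^2u_{k-1})$. The function $v(t)=\sqrt{t\log t}$ satisfies $v''=-\frac{1}{4t^2}(1+\log^{-2}t)v$, so (2) follows from Taylor's formula.

For (1), put $z_k=u_{k+1}/(\rho u_k)>1/\rho$. Then
$$\frac{Q_k}{A\rho u_k}=2-z_k-\frac1{z_{k-1}}.$$
So eventually $z_k\le2-1/z_{k-1}\le z_{k-1}$. The limit $z$ satisfies $z+1/z\le2$, whence $z_k$ decreases to $1$.

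Suppose that $Q_k/(A\rho u_k)\ge\omega/k^2$ for large $k$, with $\omega>1/4$. Then $y_k=z_k-1$ is eventually positive, and
$$y_k\le\frac{y_{k-1}}{1+y_{k-1}}-\frac\omega{k^2}.$$
In particular $1/y_k\ge1/y_{k-1}+1$, so $w_k=ky_k$ is bounded. Expanding gives
$$w_k-w_{k-1}\le\frac{w_{k-1}-w_{k-1}^2-\omega+o(1)}k\le\frac{1/4-\omega+o(1)}k .$$
Thus $w_k\to-\infty$, a contradiction. Finally, $c<K$ would give $Q_k\ge(K-c)x_k$ with $x_k/u_k\to1-1/\rho>0$, contrary to what we have just shown.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{up}
If $\H^f(U(\psi))>0$, there are integers $1=a_1<b_1<a_2<b_2<\cdots$ with $L_j:=b_j-a_j\ge j$ such that, for all large $j$, we have $L_j\ge\phi(a_{j+1}-1)$ and
\begin{equation}\label{nec}
\sum_{i\le j}\Big(L_i-\log_\beta\big(a_i\log^2(3a_i)\big)-2L_i^{2/3}\Big)\le D(b_j).
\end{equation}
\end{proposition}

\begin{proof}
The periodic points form a countable set. By Lemma \ref{count}, the points whose blocks cover a half-line form a countable union of sets of dimension $0$. Both sets are $\H^f$-null.

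For any other $x\in U(\psi)$, let $(a_j,b_j]$ be the connected components of the union of its blocks. The $j$-th record has $\ell\ge j$, so $L_j\ge j$. The last record $n<a_{j+1}$ has its block in $(a_j,b_j]$. For large $j$ this gives
$$L_j\ge\ell(n)\ge-\log_\beta d_{a_{j+1}-1}(x)\ge\phi(a_{j+1}-1).$$
It remains to show that the points for which \eqref{nec} fails infinitely often form an $\H^f$-null set.

Fix a finite list $(a_i,L_i)_{i\le j}$ violating \eqref{nec}. Apply Theorem \ref{cyl} between the components and Lemma \ref{count} on them. The points with these first $j$ components lie in at most $\beta^{b_j}\prod_{i\le j}C\beta^{-L_i+L_i^{2/3}}$ cylinders of order $b_j$. This number, multiplied by $f(\beta^{-b_j})$, is at most
$$\prod_{i\le j}\omega(a_i,L_i),\qquad\text{where}\quad\omega(a,L)=\frac{C\beta^{-L^{2/3}}}{a\log^2(3a)}.$$
Since $\omega$ is summable over $\mathbb N^2$, the sum over all finite lists is at most $\prod_{a,L}(1+\omega(a,L))<\infty$. The points in question lie in infinitely many of these cylinders, so they form an $\H^f$-null set.
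\end{proof}

As $L_i\ge i$, we have $j\le\sqrt{2b_j}$, and H\"older's inequality gives $\sum_{i\le j}L_i^{2/3}\le j^{1/3}b_j^{2/3}$. So \eqref{nec} implies
\begin{equation}\label{nec2}
a_j-\sum_{i<j}L_i\ \ge\ b_j-D(b_j)-O(b_j^{5/6}).
\end{equation}

\subsection{Construction of a Cantor set and the lower bound}

We force one return in each of a sequence of windows. The $k$-th window has $q_k$ slots, and the return may use any one of them. This freedom is needed for polynomial rates.

\begin{proposition}\label{low}
Let $a_k,q_k,L_k$ be positive integers, and put
$$b_k=a_k+q_kL_k,\qquad\lambda_k=L_k-\log_\beta q_k,\qquad S_k=\lambda_1+\dots+\lambda_k.$$
Suppose that $\lambda_k\to\infty$, that for all large $k$
\begin{equation}\label{suf1}
b_k\le a_{k+1}\quad\text{and}\quad(L_k+1)\beta^{-L_k}<\psi(b_{k+1}-L_{k+1}),
\end{equation}
and that
\begin{equation}\label{suf2}
\big(D(a_k+\lambda_k)-S_k\big)/k\to\infty .
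\end{equation}
Then $\H^f(U(\psi))=\infty$.
\end{proposition}

\begin{proof}
After discarding finitely many terms, we may assume that \eqref{suf1} always holds and that every $\lambda_k$ is large. Put $b_0=0$. We choose digits at random, from left to right. The positions in $(b_{k-1},a_k]$ are filled with a uniformly chosen full word. Let $u$ be the resulting full word of length $a_k$, and write $q=q_k$, $L=L_k$.

For $0\le i<q$, let $E_i$ be the set of words $y\,v_L(uy)\,y'$, where $y$ and $y'$ are full of lengths $iL$ and $(q-1-i)L$. These words are full, and $\sharp E_i\ge c_0^2\beta^{(q-1)L}$. A word in two different sets $E_i,E_{i'}$ is determined by three admissible words of total length $(q-2)L$. Since $q\beta^{-L}=\beta^{-\lambda_k}$ is small,
$$\sharp\bigcup_iE_i\ge qc_0^2\beta^{(q-1)L}-Cq^2\beta^{(q-2)L}\ge\tfrac12c_0^2\,\beta^{b_k-a_k-\lambda_k}.$$
Fill $(a_k,b_k]$ with a uniformly chosen word of $\bigcup_iE_i$, and continue.

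Let $\mu$ be the law of the point common to the closures of the chosen cylinders. A given cylinder of order $a_k$ is chosen with probability at most $C^k\beta^{-a_k+S_{k-1}}$. Let $J$ be an interval of length $\beta^{-m}$ with $a_k\le m<a_{k+1}$. It meets the closures of at most $3$ full cylinders of order $a_k$, and of at most $3\beta^{a_{k+1}-m}$ full cylinders of order $a_{k+1}$. With $m'=\max\{m,a_k+\lambda_k\}$, the monotonicity of $D(m)$ and $m-D(m)$ gives
$$\mu(J)\le3C^{k+1}\beta^{S_k-m'}\le3C^{k+1}\beta^{S_k-D(a_k+\lambda_k)}f(|J|).$$
By \eqref{suf2}, $\mu(J)=o(f(|J|))$ uniformly as $|J|\to0$.

In particular $\mu$ has no atoms, so almost surely the random point $x$ lies in the chosen cylinders themselves. For each $k$ there is then $n_k\in[a_k,b_k-L_k]$ with $|T^{n_k}x-x|\le(L_k+1)\beta^{-L_k}$. By \eqref{suf1}, $d_N(x)<\psi(N)$ for $n_k\le N<n_{k+1}$. Thus $\mu(U(\psi))=1$, and the mass distribution principle gives $\H^f(U(\psi))=\infty$.
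\end{proof}

We now treat the three cases of Theorem \ref{t2}. By monotonicity in $c$, we may assume $c>0$, and we need to prove infinite measure only at the threshold. Sequences need only be specified for large indices.

\subsection{Case $\psi(N)=N^{-\gamma}$}

Here $D(m)=c\log_\beta(m\log\beta)$. Suppose that $\H^f(U(\psi))>0$. Take the sequences of Proposition \ref{up} and put $x_j=\log_\beta a_j$. Then $L_j\ge(\gamma-o(1))x_{j+1}$ and $D(b_j)\le cx_j+o(L_j)$. For any $1<\gamma'<\gamma$, \eqref{nec} therefore gives
$$\gamma'x_{j+1}+(\gamma'-1)u_j\le cx_j\quad\text{for large }j.$$
By Lemma \ref{rec}(1), letting $\gamma'\to\gamma$, we get $c\ge(\sqrt\gamma+\sqrt{\gamma-1})^2$.

Conversely, let $A=\gamma$, $B=\gamma-1$ and $c=K$, and take $(x_k)$ from Lemma \ref{rec}(2). Put
$$a_k=\lceil\beta^{x_k}\rceil,\qquad L_k=\lceil\gamma x_{k+1}\rceil+k^2,\qquad q_k=\lfloor a_k/L_k\rfloor .$$
Since $b_k\le2a_k$ and $\log L_k=O(k)$, \eqref{suf1} holds. Moreover $\lambda_k=\gamma x_{k+1}-x_k+O(k^2)$, so $S_k=Ax_{k+1}+Bu_k+O(k^3)$. Hence $D(a_k+\lambda_k)-S_k\ge Q_k-O(k^3)$, which grows exponentially. Proposition \ref{low} applies.

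\subsection{Case $\psi(N)=\beta^{-N^\alpha}$}

Here $D(m)=cm^\alpha$. If $\H^f(U(\psi))>0$, put $x_j=a_j^\alpha$. Then $L_j\ge(1-o(1))x_{j+1}$ and $D(b_j)\le cx_j+o(L_j)$. For any $\epsilon>0$, \eqref{nec} gives $(1-\epsilon)(x_{j+1}+u_j)\le cx_j$ for large $j$. So $c\ge4$ by Lemma \ref{rec}(1).

Conversely, let $A=B=1$ and $c=4$, and take $(x_k)$ from Lemma \ref{rec}(2). Put $a_k=\lfloor x_k^{1/\alpha}\rfloor$, $L_k=\lceil x_{k+1}\rceil+k^2$ and $q_k=1$. Then \eqref{suf1} holds and $D(b_k)-S_k\ge Q_k-O(k^3)$, so Proposition \ref{low} applies.

\subsection{Case $\psi(N)=\beta^{-\tau N}$}

Here $D(m)=(1-s)m-cm/\log^2(m\log\beta)$. Take $A=s\tau$ and $B=\tau$, so that $\rho=2/(1-\tau)$ and $K=1-s$. With $M_k=x_k+\tau x_{k+1}$ we have
$$Q_k=x_k-\tau u_k-sM_k=(1-s)M_k-\tau u_{k+1}.$$
If $u_{k+1}/u_k\to\rho$, then $M_k\sim u_k/(s\rho)$ and $\log M_k\sim k\log\rho$. Consequently
\begin{equation}\label{equiv}
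\frac{A\rho u_k}{4k^2}\sim\frac{c_*M_k}{\log^2M_k}.
\end{equation}

Suppose that $c>c'>c_*$ and $\H^f(U(\psi))>0$. Put $x_j=a_j-1$. For large $j$ we have $L_j\ge\tau x_{j+1}$, and hence $b_j\ge M_j$. By \eqref{nec2},
$$x_j-\tau u_j\ge sb_j+\frac{c'b_j}{\log^2b_j}\ge sM_j+\frac{c'M_j}{\log^2M_j}.$$
Thus $Q_j\ge c'M_j/\log^2M_j$ for large $j$. In view of \eqref{equiv}, this contradicts Lemma \ref{rec}(1).

Conversely, let $c=c_*$, and take $(x_k)$ from Lemma \ref{rec}(2). Put $a_k=\lfloor x_k\rfloor$, $L_k=\lceil\tau x_{k+1}\rceil+k^2$ and $q_k=1$. Since $b_k/a_{k+1}\to(1+\tau)/2<1$, \eqref{suf1} holds. For this sequence the relative error in \eqref{equiv} is $O(k^{-1}\log k)$. Therefore
$$D(b_k)-S_k=Q_k-\frac{c_*M_k}{\log^2(M_k\log\beta)}+O(k^3)\sim\frac{A\rho u_k}{4k^2\log^2k}.$$
So \eqref{suf2} holds, and Theorem \ref{t2} is proved.

\section{Proof of Theorem \ref{t1}}

\subsection{The Hausdorff dimension}

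Let $\Delta\le1$ be the supremum in (1). Changing finitely many values of $\psi$, we may assume $\phi>0$.

Let $0<s<\dimH U(\psi)$. Apply Proposition \ref{up} with $D(m)=(1-s)m$, and put $N_j=a_{j+1}-1$. For large $j$ we have $\phi(N_j)\le L_j$, and so $N_j+\phi(N_{j+1})\le b_{j+1}$. By \eqref{nec2},
$$N_j-\sum_{i\le j}\phi(N_i)\ge(s-o(1))\,b_{j+1}.$$
Hence $\Delta\ge s$, which proves the upper bound.

Now let $0<s'<s<\Delta$. There is a sequence $(N_k)$ with
$$\sum_{i\le k+1}\phi(N_i)\le(1-s)\big(N_k+\phi(N_{k+1})\big)\quad\text{for large }k.$$
Choose $\epsilon>0$ with $\sigma:=(1+2\epsilon)(1-s)<1-s'$, and put $\ell_k=\lceil(1+\epsilon)\phi(N_{k+1})\rceil$. This sequence is non-decreasing and tends to infinity, and for large $k$
\begin{equation}\label{merge}
\ell_1+\dots+\ell_k\le\sigma(N_k+\ell_k).
\end{equation}
As $\sigma<1$, the union of the intervals $(N_k,N_k+\ell_k]$ contains no half-line. Let $(a_j,b_j]$ be its components, with $L_j=b_j-a_j$ and $q_j=1$.

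If the $k$-th interval is the last one in the $j$-th component, then $b_j=N_k+\ell_k$ and $a_{j+1}=N_{k+1}$. Hence $L_j\ge(1+\epsilon)\phi(a_{j+1})$, which gives \eqref{suf1}. Also $S_j\le\sigma b_j$ for large $j$ by \eqref{merge}, and $b_j/j\to\infty$. So \eqref{suf2} holds for $D(m)=(1-s')m$, and $\dimH U(\psi)\ge s'$. This proves (1).

\begin{remark}\label{ex}\rm
Fix $0<\tau<1$. Let $\phi_1=\tau j!$ on $[j!,(j+1)!)$. Let $\phi_2=\tau j!$ on $[j!,2\cdot j!)$ and $\phi_2=2\tau j!$ on $[2\cdot j!,(j+1)!)$. For both functions, $\phi(N)/N$ has lower limit $0$ and upper limit $\tau$. The corresponding dimensions are
$$\frac1{1+\tau}\qquad\text{and}\qquad\max\Big\{\frac1{1+2\tau},\frac{2-\tau}{2+2\tau}\Big\}<\frac1{1+\tau}.$$
For the upper bounds, consider the last $N_k$ below $j!$ and below $2\cdot j!$, respectively. For the lower bounds, use the numbers $j!-1$, alone or together with the numbers $2\cdot j!-1$.
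\end{remark}

\subsection{The Lebesgue measure}

We couple $X_N=2h(x)d_N(x)$ with the minima $m_N$ of Theorem \ref{klass}. The proof combines a short return estimate of the kind used by Collet \cite{C} with Rosenblatt's conditional quantile transform.

\begin{lemma}\label{couple}
There is $\eta>0$ with the following property. A uniformly distributed point $x$ and the variables $\xi_n$ can be defined on one probability space so that, almost surely, $|X_{j^2}-m_{j^2}|\le m_{j^2}^{1+\eta}$ for all large $j$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $g_j=\lceil\log^2(j+2)\rceil$, and consider the sets of integers
$$\Pi_j=(j^2,(j+1)^2],\qquad\Lambda_j=[j^2+g_j,(j+1)^2-g_j].$$
Let $I_j$ be the cylinder of order $j^2$ containing $x$, and $\bar x_j$ its left endpoint. Put
$$Y_j=2h(x)\min_{n\in\Pi_j}|T^nx-x|,\qquad Z_j=\min_{n\in\Lambda_j}|T^n\bar x_{j+1}-\bar x_j|,$$
with $Z_j=1$ if $\Lambda_j$ is empty. Then $Z_j$ is determined by $I_{j+1}$, and it differs from $\min_{n\in\Lambda_j}|T^nx-x|$ by $O(\beta^{-g_j})=O(j^{-10})$. Implied constants below may depend on $x$.

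\emph{Step 1: typical points.} Almost every $x$ is non-periodic and is a point of differentiability of the monotone function $h$. Moreover, for almost every $x$ and all large $j$:
\begin{itemize}
\item[(a)] $\beta^{j^2}|I_j|\ge j^{-2}$;
\item[(b)] $|T^nx-x|\ge j^{-3}$ for $n\in\Pi_j$, and $|T^nx-x|\ge2j^{-3/2}$ for $n\in\Pi_j\setminus\Lambda_j$;
\item[(c)] the ball $J_j=B(x,2j^{-3/2})$ is disjoint from $T^{-i}J_j$ for $1\le i\le\frac14\log_\beta j$.
\end{itemize}
These follow from the Borel--Cantelli lemma. Indeed, (a) fails on a set of measure at most $Cj^{-2}$, by Theorem \ref{cyl}. For (b), that theorem and \eqref{fix} give $\L\{|T^nx-x|\le r\}\le Cr$. If (c) fails, then by \eqref{fix} the point $x$ is within $Cj^{-3/2}$ of one of $O(j^{1/4})$ points $\pi(w)$. This has probability $O(j^{-5/4})$.

\emph{Step 2: the conditional law.} Let $F_j$ be the conditional distribution function of $Z_j$ given $I_j$. Put $\kappa=\min\{\frac12,\frac14\log_\beta(1/\vartheta)\}$. We claim that for typical $x$, uniformly in $\frac12j^{-3}\le r\le j^{-3/2}$, both $F_j(r)$ and $F_j(r-)$ equal
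\begin{equation}\label{law}
(2j+1)\,2h(x)\,r\,\big(1+O(j^{-\kappa})\big).
\end{equation}

Let $y$ be uniform on $I_j$, and let $J$ be a ball with centre $\bar x_j$ and radius $r+O(j^{-10})$. It suffices to show that \eqref{law} is the probability that $T^ny\in J$ for some $n\in\Lambda_j$. The point $T^{j^2}y$ is uniform on an interval of length at least $j^{-2}$, by (a). So by \eqref{mix}, for $n\in\Lambda_j$ the density of $T^ny$ is $h+O(j^2\vartheta^{g_j})=h+O(1/j)$. By differentiability, $h=h(x)+O(1/j)$ on $J$. Hence
$$\mathbb P(T^ny\in J)=2h(x)r\,(1+O(1/j)).$$
Using \eqref{mix} again,
$$\mathbb P(T^ny\in J,\ T^{n+i}y\in J)\le C\L(J\cap T^{-i}J)\le Cr(r+\vartheta^i),$$
and by (c) this probability vanishes for $1\le i\le\frac14\log_\beta j$. The sum over all pairs in $\Lambda_j$ is thus $O(jr(jr+j^{-\kappa}))=O(j^{1-\kappa}r)$. Bonferroni's inequalities give the claim.

\emph{Step 3: the coupling.} Let $\zeta_j$ be independent uniform variables, independent of $x$, and put
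$$V_j=(1-\zeta_j)F_j(Z_j-)+\zeta_jF_j(Z_j).$$
Given $I_j$ and $\zeta_0,\dots,\zeta_{j-1}$, the variable $V_j$ is uniform, while $V_0,\dots,V_{j-1}$ are determined. So the $V_j$ are independent and uniform. The variable $Z_j^*=1-(1-V_j)^{1/(2j+1)}$ is distributed as the minimum of $2j+1$ independent uniform variables. Enlarging the space, we may assume that $Z_j^*=\min_{n\in\Pi_j}\xi_n$ for all $j$.

Let $j$ be large. If $Z_j>j^{-3/2}$, then (b), \eqref{law} and $Z_j^*\ge V_j/(2j+1)$ show that $Y_j$ and $Z_j^*$ both exceed a positive constant times $j^{-3/2}$. If $Z_j\le j^{-3/2}$, then $Z_j\ge\frac12j^{-3}$ by (b), and both $Y_j$ and $Z_j^*$ equal $2h(x)Z_j(1+O(j^{-\kappa}))$. Consequently
\begin{equation}\label{close}
\min\{Y_j,Z_j^*\}\le2j^{-7/4}\quad\Longrightarrow\quad|Y_j-Z_j^*|=O\big(\min\{Y_j,Z_j^*\}^{1+\kappa/3}\big).
\end{equation}

We have $m_{j^2}=\min_{i<j}Z_i^*$ and $X_{j^2}=\min_{i<j}Y_i$. Almost surely $m_{j^2}\le j^{-7/4}$ for large $j$, and the index attaining this minimum tends to infinity. Applying \eqref{close} at that index gives $X_{j^2}\le m_{j^2}+O(m_{j^2}^{1+\kappa/3})\le2j^{-7/4}$. The index attaining $X_{j^2}$ also tends to infinity, since every $Y_i$ is positive. Applying \eqref{close} there gives $m_{j^2}\le X_{j^2}+O(m_{j^2}^{1+\kappa/3})$. Take $\eta=\kappa/4$.
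\end{proof}

We next show that Theorem \ref{klass} holds with $X_N$ in place of $m_N$. Put $N^\pm=N\pm\lceil3\sqrt N\rceil$. Each of $[N^-,N]$ and $[N,N^+]$ contains a square. So almost surely, for large $N$,
\begin{equation}\label{shift}
X_{N^+}\le m_N+m_N^{1+\eta},\qquad X_{N^-}\ge m_N-m_N^{1+\eta}.
\end{equation}
Since $m_N\le3N^{-1}\log N$ eventually, we also have $X_N<N^{-1}\log^2N$ eventually. Replacing $p_N$ by $\min\{p_N,N^{-1}\log^2N\}$ for large $N$ therefore changes the event only by a null set. It also does not affect whether $(p_N)$ is large. So assume $p_N\le N^{-1}\log^2N$.

Suppose that $(p_N)$ is large. Put $p'_N=p_{N^++1}$ and $\tilde p_N=p_N'-(p_N')^{1+\eta}$. Then $\tilde p_N$ is eventually non-increasing, $\tilde p_N\sim p'_N$, and $N\tilde p_N=(N^++1)p'_N+o(1)$. As $N\mapsto N^+$ is injective, $(\tilde p_N)$ is large. Almost surely, then, $m_N<\tilde p_N$ eventually, and \eqref{shift} gives $X_{N^+}<p_{N^++1}$. Every large integer has the form $N^+$ or $N^++1$, so $X_N<p_N$ eventually.

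Suppose that $(p_N)$ is not large. Put $p_N'=p_{N^-}$ and $\tilde p_N=p_N'+2(p_N')^{1+\eta}$, so that $N\tilde p_N=N^-p_N'+o(1)$. The map $N\mapsto N^-$ is eventually non-decreasing and takes every large value, so $(\tilde p_N)$ is not large. Almost surely $m_N\ge\tilde p_N$ infinitely often, and then \eqref{shift} gives $X_{N^-}\ge p_{N^-}$ infinitely often.

Finally, the set $\mathcal T=\{t>0:t\psi\text{ is large}\}$ is empty or a half-line. Let $\mathcal Q$ consist of the positive rationals, together with $\inf\mathcal T$ if this is positive and finite. For almost every $x$ and every $t\in\mathcal Q$, the inequality $2h(x)d_N(x)<t\psi(N)$ holds eventually if and only if $t\in\mathcal T$. If $2h(x)\in\mathcal T$, choose $t\in\mathcal Q\cap\mathcal T$ with $t\le2h(x)$. Otherwise choose $t\in\mathcal Q\setminus\mathcal T$ with $t\ge2h(x)$. It follows that, almost everywhere, $x\in U(\psi)$ if and only if $2h(x)\in\mathcal T$. This is (2).

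\subsection{The cardinality}

Let $n<n'$, and let $w$ and $wv$ be the prefixes of lengths $n$ and $n'$ of the digit sequence of $x$. Put $e=T^nx-x$ and $e'=T^{n'}x-x$. Eliminating $x$ from $e=(\beta^n-1)x-[w]$ and $e'=(\beta^{n'}-1)x-[wv]$ gives
\begin{equation}\label{comm}
(\beta^{n'}-1)e-(\beta^n-1)e'=[wvw]-[wwv]=[vw]-[wv].
\end{equation}

\begin{lemma}\label{liou}
Let $x$ be non-periodic with $d_N(x)\to0$. Let $n_1<n_2<\cdots$ be the times at which $d_N(x)$ strictly decreases, and put $\delta_k=|T^{n_k}x-x|=d_{n_{k+1}-1}(x)$. Then $n_{k+1}-n_k\to\infty$, and for large $k$
$$(\beta^{n_{k+1}}-1)\delta_k+(\beta^{n_k}-1)\delta_{k+1}\ge\beta-1 .$$
\end{lemma}

\begin{proof}
Use the notation above with $n=n_k$ and $n'=n_{k+1}$. If $n_{k+1}-n_k\not\to\infty$, the same word $v$ occurs for infinitely many $k$. Passing to the limit in $T^{n'}x=\beta^{|v|}T^nx-[v]$ gives $x=\beta^{|v|}x-[v]$. Subtracting gives $\delta_{k+1}=\beta^{|v|}\delta_k$, which is impossible.

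Since $|e'|<|e|$, \eqref{comm} shows that $vw\ne wv$. Write the lexicographically larger of these two words as $yaz$ and the smaller as $ya'z'$, with digits $a>a'$. Let $\sigma$ denote the digit sum and put $j=|z|$. Then $\sigma(z')=\sigma(z)+a-a'$, so $j\ge1$. Also $[z]\ge\sigma(z)$.

Suppose that $z'$ is admissible. Then $[z']\le\beta^j$ and $[z']\le\sigma(z')\beta^{j-1}$, so $\beta^j-[z']\ge\beta-\sigma(z')$. Hence
$$[yaz]-[ya'z']=(a-a')\beta^j+[z]-[z']\ge(a-a'-1)+\sigma(z)+\beta-\sigma(z')=\beta-1,$$
and \eqref{comm} gives the result.

Suppose that $z'$ is not admissible. Then it is a suffix of neither $wv$ nor $w$. So $vw=ya'z'$, the word $ya'$ is a prefix of $v$, and $z'$ ends with $w$. The digits of $x$ begin with $yaz$ and those of $T^nx$ begin with $ya'$. Therefore
$$\beta^{n'}\delta_k\ge[z]\ge\sigma(z')-\beta\ge\sigma(w)-\beta .$$
As $x$ is recurrent and nonzero, it has infinitely many nonzero digits. So $\sigma(w)\to\infty$, and the result holds for large $k$.
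\end{proof}

Periodic points always belong to $U(\psi)$. Suppose that a non-periodic $x$ satisfies $d_N(x)<(1-1/\beta)\beta^{-N}$ for all large $N$. Then $\delta_k<(\beta-1)\beta^{-n_{k+1}}$ for large $k$. Lemma \ref{liou} gives $1<1-\beta^{-n_{k+1}}+\beta^{n_k-n_{k+2}}$, that is,
$$g:=n_{k+2}-n_{k+1}<n_k .$$
Note that $\beta^g\delta_{k+1}<\beta^{1-n_{k+1}}$.

If $x$ and $T^{n_{k+1}}x$ share their first $g$ digits, then $|T^gx-x|\le\beta^g\delta_{k+1}+\delta_{k+2}\le2\beta^{1-n_{k+1}}$. But $g<n_k$, so Lemma \ref{liou} gives $|T^gx-x|\ge\delta_{k-1}\ge\frac12(\beta-1)\beta^{-n_k}$. For large $k$ this contradicts $n_{k+1}-n_k\to\infty$.

Otherwise their digits first differ at a position $t\le g$. The larger point $y$ of the two satisfies $T^ty\le\beta^t\delta_{k+1}$, hence $T^iy\le\beta^i\delta_{k+1}$ for all $i\ge t$. So either $T^{n_k}x\le\beta^{1+n_k-n_{k+2}}$ or $T^{n_{k+2}}x\le\beta^{1-n_{k+1}}$. For large $k$ this contradicts $T^{n_k}x\to x>0$. The first assertion of (3) is proved.

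For the second, choose $R\ge1$ with $\beta^{-1}<1-\beta^{-R-1}$. Given positive integers $c_1,c_2,\dots$, define
$$W_0=0,\qquad W_1=0^R1,\qquad W_{k+1}=W_k^{c_k}W_{k-1},\qquad q_k=|W_k|.$$
The words $W_k$ converge to a characteristic Sturmian word, and different sequences $(c_k)$ give different limits \cite[Chapter 2]{L}. Any two $1$'s are separated by at least $R$ zeros. So every tail of the limit has value less than $1$, and the limit is the digit sequence of a point $x$. Put $e_k=T^{q_k}x-x$.

By induction, $W_{k+1}W_k$ and $W_kW_{k+1}$ agree except that one ends in $01$ and the other in $10$. The digits of $x$ begin with $W_{k+1}W_k$, so $|e_k|\le\beta^{2-q_{k+1}}$. By \eqref{comm},
$$\big|(\beta^{q_{k+1}}-1)e_k-(\beta^{q_k}-1)e_{k+1}\big|=\beta-1 .$$
Since $q_{k+2}\ge q_{k+1}+q_k$, the second term tends to $0$, and $\beta^{q_{k+1}}|e_k|\to\beta-1$. As $d_N(x)\le|e_k|$ for $q_k\le N<q_{k+1}$, we obtain $\limsup\beta^Nd_N(x)\le1-1/\beta$. Thus all these points lie in $U(\psi)$ when $\liminf\beta^N\psi(N)>1-1/\beta$.

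Finally, let $\limsup\beta^N\psi(N)=\infty$. Given $q_{k-1}$ and $q_k$, choose $M>3q_k$ with $\psi(M)>\beta^{2+2q_k-M}$. Two values of $c_k$ give $M-2q_k<q_{k+1}\le M$. For either of them, and for $q_k\le N<q_{k+1}$,
$$d_N(x)\le\beta^{2-q_{k+1}}<\psi(M)\le\psi(N).$$
Making these choices for every $k$ yields a continuum of points of $U(\psi)$. This completes the proof of Theorem \ref{t1}.

\end{document}
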